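\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,thm-restate}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\let\eps=\varepsilon
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\es}{\varnothing}
\newcommand{\sd}{\oplus}
\newcommand{\sm}{\setminus}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tprob}{\boldsymbol{P}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}

\title{A short proof of rapid mixing for graphs\\ with bounded bipartite pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dyer, Greenhill and M\"uller proved that the Glauber dynamics for the hardcore model mixes in polynomial time on graphs whose induced bipartite subgraphs have bounded pathwidth. We give a short proof of their theorem, including its explicit bound. We keep their canonical paths, but replace the procedure which maintains an independent encoding along each path by a single symmetric difference. The resulting set need not be independent. However, one bag of a path decomposition covers all its edges, and together with the current transition it determines the ends of the path up to two choices. This gives a bound on the relaxation time which is valid for every positive fugacity.
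\end{abstract}

\section{Introduction}\label{s:intro}

Two matchings of a graph differ on a collection of paths and even cycles. Jerrum and Sinclair~\cite{JS} used this fact to show that a natural Markov chain on matchings mixes rapidly. Two independent sets differ on an induced bipartite subgraph, and Dyer, Greenhill and M\"uller~\cite{DGM} showed that rapid mixing persists whenever all such subgraphs have bounded pathwidth. The purpose of this note is to simplify the proof of their result.

\subsection{Independent set problems}\label{ss:is}

The Glauber dynamics samples independent sets by inserting or deleting one vertex at a time. It can take exponential time to mix, as it does on $K_{d,d}$, so it is natural to ask for graph classes on which it is fast at every fixed fugacity. Matthews~\cite{Matthews} extended the method of~\cite{JS} to claw-free graphs. Jerrum~\cite{Jerrum} proved optimal mixing for bounded-degree graphs with no induced copy of a given subdivided claw, and Eppstein and Frishberg~\cite{EF} proved polynomial mixing for graphs of bounded treewidth. Marin~\cite{Marin} refined the bounds of~\cite{DGM} for graphs of bounded path-independence number, and showed that bounded bipartite treewidth does not suffice for polynomial mixing.

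Let $\cC_p$ be the class of graphs in which every induced bipartite subgraph has pathwidth at most $p$. For example, $\cC_2$ contains all claw-free graphs. The main theorem of~\cite{DGM} is the following; the notation is defined in Sections~\ref{ss:notation} and~\ref{s:markov}.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Suppose that $p\geq 2$ is an integer, that $G\in\cC_p$ has $n$ vertices, and that $\lambda\geq e/n$. For $0<\eps<1$, the Glauber dynamics on $G$ with fugacity $\lambda$, started from $\es$, satisfies
\[
\tau_\es(\eps)\leq 2e\,\alpha(G)\,n^{p+1}\lambda^p\bigl(1+\max(\lambda,1/\lambda)\bigr)\bigl(\alpha(G)\ln(n\lambda)+1+\ln(1/\eps)\bigr).
\]
\end{restatable}

The only earlier proof we know is that of~\cite{DGM}. It joins each pair of independent sets $X,Y$ by a path, and attaches an encoding to each state $Z$ on the path. Most of the work goes into keeping this encoding independent. Each bag of a path decomposition is processed in four phases, which update the encoding and two sets of ``remembered'' vertices subject to several invariants. The decomposition is normalised and chosen canonically, and there is a separate case in which a whole bag must be remembered.

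We use essentially the same paths, but take the encoding to be just
\[
W=X\sd Y\sd Z.
\]
This is the union of the encoding and the remembered vertices of~\cite{DGM}, and our point is that it need never be split up along the path. It is enough that \emph{some} set of at most $p$ vertices covers the edges inside $W$, and this can be checked one edge at a time (Lemma~\ref{l:sweep}). Moreover, $X$ and $Y$ can be recovered, up to two choices, without reference to any decomposition (Lemma~\ref{l:encode}). So the phases, the invariants and the exceptional case all disappear, and the decompositions may be chosen arbitrarily. The outcome is Theorem~\ref{thm:gap}, a slightly sharper bound on the relaxation time which holds for all $\lambda>0$.

Several of the ideas have earlier sources. Encoding by a complement is due to Jerrum and Sinclair~\cite{JS}, and the passage from paths to eigenvalues follows Diaconis and Stroock~\cite{DS} and Sinclair~\cite{Sinclair}. Configurations with a bounded number of defects also appear in the congestion bounds of Huang, Lu and Zhang~\cite{HLZ}. De Berg, Jansen and Mukherjee~\cite{BJM} used path decompositions to reconfigure independent sets. Recently, Galanis and \v{S}tefankovi\v{c}~\cite{GS} obtained weak Poincar\'e inequalities on random regular graphs by sweeping through the components on which two samples disagree.

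Section~\ref{s:markov} recalls the two standard facts about Markov chains which we quote without proof. Section~\ref{s:pathwidth} contains our only use of path decompositions, and Section~\ref{s:paths} proves the theorem.

\subsection{Preliminaries}\label{ss:notation}

Throughout, $G=(V,E)$ is a simple graph with $n\geq1$ vertices, $\cI(G)$ is the family of its independent sets, and $\alpha=\alpha(G)$ is their maximum size. We write $G[U]$ for the subgraph induced by $U$, and $\sd$ for symmetric difference. The \emph{hardcore distribution} with \emph{fugacity} $\lambda>0$ is given by
\[
\pi(Z)=\frac{\lambda^{|Z|}}{P_G(\lambda)}\quad\text{for } Z\in\cI(G),
\qquad\text{where}\quad P_G(\lambda)=\sum_{I\in\cI(G)}\lambda^{|I|}.
\]
Let $S_k=\sum_{j=0}^k\binom nj\lambda^j$ be the total weight of all subsets of $V$ of size at most $k$. Then $P_G(\lambda)\leq S_\alpha$, and
\begin{equation}\label{eq:S}
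S_k\leq\sum_{j=0}^k\frac{(n\lambda)^j}{j!}\leq e(n\lambda)^k\qquad\text{whenever } n\lambda\geq1.
\end{equation}

Given an integer $p\geq 0$, call a set of vertices \emph{nearly independent} if it can be made independent by removing at most $p$ vertices. Let $\cN$ be the family of nearly independent subsets of $V$. Each of these is the disjoint union of an independent set and a set of size at most $p$, so
\begin{equation}\label{eq:near}
\sum_{W\in\cN}\lambda^{|W|}\leq S_p\,P_G(\lambda).
\end{equation}

\section{Markov chains}\label{s:markov}

\subsection{Mixing time}

Let $\tprob$ be the transition matrix of a finite irreducible chain which is reversible with respect to $\pi$, and let $\beta_1$ be its second largest eigenvalue. The \emph{mixing time} $\tau_x(\eps)$ is the least $t$ for which the total variation distance $\dtv(\tprob^t(x,\cdot),\pi)$ is at most $\eps$. For a real function $f$ on the state space, put
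\begin{align*}
\var(f)&=\tfrac12\sum_{x,y}\pi(x)\pi(y)\bigl(f(x)-f(y)\bigr)^2,\\
\cE(f)&=\tfrac12\sum_{x,y}\pi(x)\tprob(x,y)\bigl(f(x)-f(y)\bigr)^2.
\end{align*}
By the variational principle (see~\cite{DS}), the \emph{relaxation time} is
\begin{equation}\label{eq:var}
(1-\beta_1)^{-1}=\max\{\var(f)/\cE(f)\,:\,f\text{ is not constant}\}.
\end{equation}
If $\tprob$ has no negative eigenvalues then, by~\cite[Proposition~3]{DS},
\begin{equation}\label{eq:tv}
\dtv(\tprob^t(x,\cdot),\pi)\leq\tfrac12\,\pi(x)^{-1/2}\,\beta_1^{\,t}.
\end{equation}

\subsection{Glauber dynamics}

From a state $Z\in\cI(G)$, the \emph{Glauber dynamics} picks $v\in V$ uniformly at random. It moves to $Z\cup\{v\}$ with probability $\lambda/(1+\lambda)$ if this set is independent, and in all other cases it moves to $Z\sm\{v\}$. The chain is irreducible and reversible with respect to the hardcore distribution~$\pi$. The update at $v$ acts on functions as conditional expectation given $Z\sm\{v\}$, which is an orthogonal projection in $L^2(\pi)$. Thus $\tprob$ is an average of orthogonal projections and has no negative eigenvalues, as observed in~\cite{DGU}.

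A move between the sets $Z$ and $Z\sm\{v\}$, where $v\in Z$, will be called the \emph{step} $(Z,v)$, whichever its direction. We say that this step \emph{flips} $v$. Note that a step is always named after the larger of its two sets. Write $\nabla_v f(Z)=f(Z)-f(Z\sm\{v\})$. By reversibility,
\begin{equation}\label{eq:form}
\cE(f)=\frac{1}{n(1+\lambda)}\sum_{Z\in\cI(G)}\,\sum_{v\in Z}\pi(Z)\bigl(\nabla_v f(Z)\bigr)^2.
\end{equation}

\section{Pathwidth and bipartite pathwidth}\label{s:pathwidth}

A \emph{path decomposition} of a graph $H$ is a sequence $B_1,\dots,B_r$ of subsets of $V(H)$, called \emph{bags}, such that each vertex lies in a nonempty run of consecutive bags and the two ends of each edge share a bag. The \emph{pathwidth} $\pw(H)$ is the least $p$ for which this is possible with bags of size at most $p+1$. The \emph{bipartite pathwidth} of $G$ is the largest pathwidth of an induced bipartite subgraph, so $\cC_p$ consists of the graphs for which this is at most $p$.

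\begin{lemma}\label{l:sweep}
Let $H$ be a bipartite graph with sides $L$ and $R$, and suppose that $\pw(H)\leq p$. There is a path from $L$ to $R$ through independent sets of $H$ which flips each vertex exactly once, and in which $V(H)\sm Z$ is nearly independent for every step $(Z,v)$.
\end{lemma}

\begin{proof}
Take any path decomposition $B_1,\dots,B_r$ with bags of size at most $p+1$. Start from $L$. In round $i=1,\dots,r$, delete one by one the vertices of $L$ whose first bag is $B_i$, and then insert one by one the vertices of $R$ whose last bag is $B_i$. Adjacent vertices $x\in L$ and $y\in R$ share a bag, so $x$ is deleted before $y$ is inserted. Hence every set on the path is independent.

Now let $(Z,v)$ be a step in round $i$. Let $xy$ be an edge with $x\in L\sm Z$ and $y\in R\sm Z$, and let $B_j$ contain both its ends. Since $x$ has already been deleted, its first bag has index at most $i$, so $x\in B_i$ if $j\geq i$. Since $y$ has yet to be inserted, its last bag has index at least $i$, so $y\in B_i$ if $j\leq i$. Therefore $B_i\sm Z$ meets every edge inside $V(H)\sm Z$. Finally, $|B_i\sm Z|\leq p$ because $v\in B_i\cap Z$.
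\end{proof}

\section{Canonical paths for independent sets}\label{s:paths}

Let $G\in\cC_p$, and fix a linear order on $V$. For $X,Y\in\cI(G)$, list the components of $G[X\sd Y]$ in order of their least vertices. Each component $H$ is bipartite with sides $X\cap V(H)$ and $Y\cap V(H)$, and so $\pw(H)\leq p$. We obtain a path $\gamma_{XY}$ from $X$ to $Y$ by applying Lemma~\ref{l:sweep} to each component in turn.

The vertices of $X\cap Y$ are isolated in $G[X\cup Y]$, so every set on $\gamma_{XY}$ is independent in~$G$. The path flips each vertex of $X\sd Y$ once, so it has at most $2\alpha$ steps.

\subsection{Analysis of the canonical paths}

\begin{lemma}\label{l:encode}
For a step $(Z,v)$ of $\gamma_{XY}$, let $W=X\sd Y\sd Z$. Then
\begin{enumerate}[itemsep=0pt,topsep=4pt,label=\textup{(\roman*)}]
\item $|Z|+|W|=|X|+|Y|$,
\item $W$ is nearly independent, and
\item each triple $(Z,v,W)$ arises from at most two pairs $(X,Y)$.
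\end{enumerate}
\end{lemma}

\begin{proof}
Outside $X\sd Y$ the sets $X$, $Y$, $Z$ and $W$ all agree, and inside it $W$ is the complement of $Z$. This gives (i). Let $H$ be the component of $G[X\sd Y]$ which contains $v$. Then
\begin{equation}\label{eq:swap}
(Z,W)\ \text{ agrees with }\
\begin{cases}
(Y,X)&\text{on the components before $H$,}\\
(X,Y)&\text{on the components after $H$.}
\end{cases}
\end{equation}
So $W\subseteq X\cup Y$ meets each component of $G[X\cup Y]$ other than $H$ in an independent set. It meets $H$ in $V(H)\sm Z$, and (ii) follows from Lemma~\ref{l:sweep}.

For (iii), the triple determines $X\sd Y=Z\sd W$, and hence the list of components and the component $H$. It then determines $X$ and $Y$ outside $H$, by~\eqref{eq:swap} and the first sentence of the proof. Inside $H$, they are the two sides of a connected bipartite graph, in one of two orders.
\end{proof}

\begin{thm}\label{thm:gap}
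For every integer $p\geq0$, every $G\in\cC_p$ and every $\lambda>0$, the Glauber dynamics satisfies
\[
(1-\beta_1)^{-1}\leq 2\alpha n(1+\lambda)\sum_{j=0}^p\binom nj\lambda^j.
\]
\end{thm}

\begin{proof}
For any $f:\cI(G)\to\mathbb{R}$,
\begin{align*}
\var(f)
&\leq \alpha\sum_{X,Y}\ \sum_{(Z,v)\in\gamma_{XY}}\pi(X)\pi(Y)\bigl(\nabla_vf(Z)\bigr)^2\\
&\leq 2\alpha\sum_{Z\in\cI(G)}\,\sum_{v\in Z}\,\sum_{W\in\cN}\frac{\lambda^{|W|}}{P_G(\lambda)}\,\pi(Z)\bigl(\nabla_vf(Z)\bigr)^2\\
&\leq 2\alpha\,S_p\,n(1+\lambda)\,\cE(f).
\end{align*}
The first line is the Cauchy--Schwarz inequality along the at most $2\alpha$ steps of $\gamma_{XY}$. The second is Lemma~\ref{l:encode}, and the third uses~\eqref{eq:near} and~\eqref{eq:form}. Now apply~\eqref{eq:var}.
\end{proof}

It remains to convert this into the stated bound on the mixing time.

\mainthm*

\begin{proof}
Let $T=2e\alpha n(n\lambda)^p(1+\lambda)$, and note that $T\geq2$. Theorem~\ref{thm:gap} and~\eqref{eq:S} give $\beta_1\leq1-1/T\leq e^{-1/T}$. Put $t=\lfloor T\ln(P_G(\lambda)/\eps)\rfloor$. As $\pi(\es)^{-1}=P_G(\lambda)\geq1$, it follows from~\eqref{eq:tv} that
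\[
\dtv(\tprob^t(\es,\cdot),\pi)\leq\tfrac12\,P_G(\lambda)\,e^{-t/T}\leq\tfrac12\,e^{1/T}\eps\leq\eps.
\]
Since $P_G(\lambda)\leq S_\alpha\leq e(n\lambda)^\alpha$, we conclude that
\[
\tau_\es(\eps)\leq t\leq T\bigl(\alpha\ln(n\lambda)+1+\ln(1/\eps)\bigr).
\]
This is the required bound, with $1+\lambda$ in place of $1+\max(\lambda,1/\lambda)$.
\end{proof}

\section{Conclusions and further work}

The proof of Theorem~\ref{thm:gap} also handles vertex weights directly, whereas in~\cite{DGM} they are treated by expanding vertices into cliques. Give each vertex $v$ its own fugacity $\lambda_v>0$. The pairs $(Z,W)$ and $(X,Y)$ have the same union and intersection, and hence the same total product weight. So Theorem~\ref{thm:gap} holds with $1+\max_v\lambda_v$ in place of $1+\lambda$, and with $\sum_{|Q|\leq p}\prod_{v\in Q}\lambda_v$ in place of $S_p$, where $Q$ ranges over subsets of $V$.

In the worst case, little is lost by estimating $\cN$ as crudely as in~\eqref{eq:near}. This is shown by a variant of the bottleneck examples in~\cite{DGM,Marin}. Fix $p\geq1$ and $\lambda=1$. Take $p$ disjoint cliques of size $2^k-1$, and join all their vertices to an independent set $U$ of size $m=pk$. An induced bipartite subgraph either avoids $U$ and has maximum degree at most~$1$, or is contained in $K_{p,m}$. Hence the graph lies in $\cC_p$. It has $N=2^{m+1}-1$ independent sets, and the indicator function $f$ of the nonempty subsets of $U$ satisfies $\var(f)\geq2/9$ and $\cE(f)=m/(2nN)$. As $k\to\infty$ we have $N=\Theta(n^p)$ and $\alpha=m=\Theta(\log n)$. So the relaxation time is $\Omega(n^{p+1}/\log n)$, while Theorem~\ref{thm:gap} gives $O(n^{p+1}\log n)$.

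Thus the exponent $p+1$ cannot be lowered. We do not know whether the factor $\alpha$ in Theorem~\ref{thm:gap} can be removed. For matchings, Chen et al.~\cite{CFJMYZ} were able to avoid the corresponding loss from the length of the paths.

\end{document}
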